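\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\SB}{S^r_{p,\theta}B}
\newcommand{\SF}{S^r_{p,\theta}F}

\begin{document}
\allowdisplaybreaks
\title[Sampling recovery at the univariate rate]{Sampling recovery of functions with small mixed smoothness at the univariate rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the sampling numbers of the mixed Besov spaces $S^r_{p,\theta}B$ in $L_q$, $\max\{p,1\}<q\le\infty$, in the regime of small smoothness. If $(p-1)_+(r-1/p)<1/\theta-1$, the optimal error from $n$ function values is of order $n^{-(r-1/p+1/q)}$ in every dimension $d$. This is the univariate rate, so the factor $(\log n)^{(d-1)(r-1/p+1/q)}$ of sparse grids disappears completely. The nodes are fixed in advance and consist of blocks of the Faure sequence that form an expander with the hyperbolic boxes. For $p\le 2$ the threshold is exact: under the opposite strict inequality no deterministic method, adaptive or not, attains the univariate rate.
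\end{abstract}
\maketitle

\section{Introduction}
This paper starts from a result of Derevianko and Ullrich \cite{DU}, which extends work of Byrenheid \cite{By} to higher regularity. A function from the mixed Besov space $\SB$ with ``small smoothness'' $1/p<r\le 1/\theta-1$ can be represented up to an error $O(n^{-r})$, even in $L_\infty$, by $O(n)$ of its values. No logarithm appears, whatever the dimension. However, the greedy selection of these values inspects many more values than it keeps. We ask whether the logarithm can still be avoided when every evaluation is counted.

Let $K=[0,1]^d$, $d\ge2$, and let $\mathbf F$ be a quasi-normed space of continuous functions. Its sampling numbers are
$$
\varrho_n(\mathbf F)_q:=\inf_{x^1,\dots,x^n,\ \Phi}\ \sup_{\|f\|_{\mathbf F}\le1}\big\|f-\Phi(f(x^1),\dots,f(x^n))\big\|_{L_q(K)} .
$$
Here $\Phi$ is an arbitrary map, and each node may depend on the values observed before it. Throughout the paper
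$$
\sigma:=r-1/p>0,\qquad \rho:=r-1/p+1/q .
$$
For $p<q$ and $\theta\le1\le q$ the classical bounds are
\begin{equation}\label{classical}
n^{-\rho}\lesssim\varrho_n(\SB)_q\lesssim n^{-\rho}(\log n)^{(d-1)\rho}.
\end{equation}
The left side comes from one bump function and is the correct order for $d=1$. The right side is the error of Smolyak's algorithm, see D\~ung \cite{Du11} and \cite[Chapt.~5]{DTU}.

Much has been learned recently about gaps of this kind. For the Sobolev spaces $S^r_pW$ in $L_p$, the order of linear recovery was found by Dolbeault, Krieg and M.~Ullrich \cite{DKU} for $p=2$, and by K\"a{\ss}emodel, Neumayer and T.~Ullrich \cite{KNU} for $1<p<\infty$, $r>\max\{1/p,1/2\}$; see also \cite{Du26}. For $1<p<2=q$ and large $d$, Jahn, T.~Ullrich and Voigtlaender \cite{JUV} showed that nonlinear methods lower the power of the logarithm. Further bounds by Dai, Kosov and Temlyakov are described in \cite{DT,GT}. Gasnikov and Temlyakov \cite{GT} proved that some logarithm is necessary for $\theta=\infty$. Besov spaces of small smoothness were studied for general linear measurements by Dirksen and T.~Ullrich \cite{DiU}. For function values, all upper bounds known to us on these scales of spaces contain a logarithm.

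We show that for small smoothness the \emph{left} side of \eqref{classical} is the true order. Let $\max\{p,1\}<q\le\infty$. Theorem~\ref{upper} states that
$$
\varrho_n(\SB)_q\asymp n^{-\rho}\qquad\text{if}\qquad (p-1)_+\,(r-1/p)<1/\theta-1 .
$$
For $p\le2$ this contains the whole range $1/p<r\le1/\theta-1$ of \cite{DU}. Theorem~\ref{lower} states that for these $p$ the threshold is exact:
$$
n^{\rho}\varrho_n(\SB)_q\to\infty\qquad\text{if}\qquad (p-1)_+\,(r-1/p)>1/\theta-1 .
$$

The difficulty is that a hyperbolic layer of boxes of volume $1/n$ carries about $n(\log n)^{d-1}$ coefficients. Every node must therefore serve all shapes of boxes at once. Independent random points leave boxes of volume $\asymp n^{-1}\log n$ empty, and a single digital net suffers from aliasing. We use a union of shifted nets for which the incidence graph of the boxes has no short cycle that uses some net exactly once. This gives an expansion property whose constants do not depend on the number of shapes.

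Several ingredients are borrowed. The nets are Faure's \cite{Fa}, and the multiscale decomposition is Alpert's \cite{Al}. That expansion yields a null space property is a principle of compressed sensing \cite{BGIKS}. Excluding cycles by additively independent edge labels is familiar from rainbow Tur\'an problems \cite{KMSV}, and Lemma~\ref{marks} uses the light edges of Sleator and Tarjan \cite{ST}. The fooling functions are modelled on the tree-shaped kernel vectors of Guruswami, Manohar and Mosheiff \cite{GMM} for random sparse matrices.

\textbf{Outline.} Section 2 contains the construction of the nodes. The main theorem is stated and proved in Section 3, and Section 4 shows that its condition is sharp. Section 5 treats special cases and lists what remains open. Facts about the function spaces are collected in Appendix A.

\textbf{Notation.} We write $a_+=\max\{a,0\}$, $|j|=j_1+\dots+j_d$ for $j\in\N_0^d$, and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors hold coordinatewise, $\#S$ is the cardinality of $S$, and $\|\cdot\|_q$ is the norm of $L_q(K)$. The letter $C$ and the symbols $\lesssim$, $\asymp$ involve constants that depend only on $d,p,q,r,\theta$ and on auxiliary exponents fixed in advance. Any other dependence is indicated, as in $C(D)$. We fix an integer $m>r$.

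\section{Nodes from blocks of the Faure sequence}

\subsection{Boxes and polynomials}
Fix a prime $b\ge d$ and distinct $\beta_1,\dots,\beta_d\in\F_b=\{0,\dots,b-1\}$. A \emph{box of shape} $j\in\N_0^d$ is a set $\prod_s[\nu_sb^{-j_s},(\nu_s+1)b^{-j_s})\subset[0,1)^d$ with integers $\nu_s$. Its \emph{level} is $|j|$. We aim at $O(b^N)$ nodes and call $N-|j|$ the \emph{depth} of the box.

We identify $P\in\F_b[t]$ with the point whose $s$-th coordinate is $\sum_\nu P_{s,\nu}b^{-\nu-1}$, where $P=\sum_\nu P_{s,\nu}(t-\beta_s)^\nu$. By the Chinese remainder theorem, the boxes of shape $j$ correspond to the residue classes modulo
$$
\pi_j:=\prod_{s=1}^d(t-\beta_s)^{j_s}.
$$

The construction has two parameters, $A\ge1$ and $0<\varepsilon<1/(4d+4)$. Put $T=\lceil(2A+4)/\varepsilon\rceil$. We choose a large constant $C_0\ge4d(A+1)$ and then a large integer $l_0$, both independent of $N$. For a depth $l_0\le l\le N$ let
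$$
k=N-l,\qquad h=\lceil\varepsilon l\rceil,\qquad D=b^{\,l-(d+1)h},
$$
and let $g$ be the least power of $b$ with $g\ge C_0l$.

Let $V$ be the space of polynomials of degree less than $g$. The \emph{block} with \emph{label} $a\in V$ is $B_a=\{at^k+P:\deg P<k\}$. Let $I$ be a box of level $k$ and shape $i$, with residue $P_I$, $\deg P_I<k$. It contains exactly one point of $B_a$, namely
\begin{equation}\label{point}
x_{I,a}=P_I+E_ia,\qquad E_ia:=\pi_i\,M_ia,
\end{equation}
where $M_ia$ is the polynomial part of $at^k/\pi_i$. The map $M_i$ is a linear bijection of $V$. It depends only on $i$ modulo $g$, because $t^k/\pi_i=\prod_s(1-\beta_s/t)^{-i_s}$ and $(1-\beta_s/t)^g=1-\beta_st^{-g}$. This periodicity makes the choices below independent of the number of shapes.

\subsection{Choice of the labels}
Two shapes $i,j$ of level $k$, or two boxes of these shapes, are called \emph{distant} if $\max_s|i_s-j_s|\ge g/(4d)$.

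\begin{lem}\label{labels}
There is a set $\cA\subset V$ of $D$ labels with the following properties.
\begin{itemize}
\item[(i)] Let $a_1,\dots,a_{2T}\in\cA$ with $a_1\notin\{a_2,\dots,a_{2T}\}$. Let $i^\nu,j^\nu$ be shapes of level $k$, with $i^1,j^1$ distant. Then $\sum_{\nu=1}^{2T}(E_{i^\nu}-E_{j^\nu})a_\nu\ne0$.
\item[(ii)] For $w\in V$ and $0\le e\le l$, every box of level $k+e$ contains at most $g\max\{1,Db^{-e}\}$ points of $\bigcup_{a\in\cA}B_{a+w}$.
\end{itemize}
\end{lem}

\begin{proof}
Draw $D$ labels independently and uniformly from $V$. They are distinct except with probability $D^2b^{-g}$.

(i) Expand $E_ja=\sum_\alpha t^{g\alpha}E_j^{(\alpha)}a$ with linear maps $E_j^{(\alpha)}:V\to V$. Write $j=gj'+j''$ with $0\le j''_s<g$. Then $E_ja=\pi_{j'}(t^g)\cdot\pi_{j''}M_ja$. The second factor has degree less than $(d+1)g$ and depends only on $j''$ and $a$. Hence all $E_j^{(\alpha)}$ lie in a space of dimension at most $d+1$ determined by $j''$. The union $\mathcal E$ of these spaces has at most $g^db^{d+1}$ elements.

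Let $i,j$ be distant, say $j_s-i_s\ge g/(4d)$. If $E_ia=E_ja$, then $(t-\beta_s)^{j_s-i_s}$ divides $M_ia$. So the common kernel of the maps $E_i^{(\alpha)}-E_j^{(\alpha)}$ has codimension at least $g/(4d)$. At most $2d+2$ of these maps span all of them. Therefore one of them has rank at least $g/(8d(d+1))$.

A violation of (i) thus gives a relation $\sum_\nu\Theta_\nu a_\nu=0$, where each $\Theta_\nu$ is a difference of two elements of $\mathcal E$ and $\Theta_1$ has at least this rank. Conditioning on the labels other than $a_1$, we see that such a relation exists with probability at most
$$
\big(D(\#\mathcal E)^2\big)^{2T}\,b^{-g/(8d(d+1))}.
$$
This is less than $1/4$ if $C_0$ and $l_0$ are large.

(ii) Write the shape of the box as $i+i'$ with $|i|=k$ and $|i'|=e$. By \eqref{point}, the box meets $B_{a+w}$ exactly when $M_ia$ lies in a certain residue class modulo $\pi_{i'}$. This has probability $b^{-e}$. There are at most $g^d(l+1)^db^l$ different conditions of this form. By the binomial tail bound, each is satisfied by more than $g\max\{1,Db^{-e}\}$ labels with probability at most $(3/g)^g$. A union bound completes the proof.
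\end{proof}

\subsection{Two incidence lemmas}
The first lemma is the expansion property.

\begin{lem}\label{prune}
Let $w\in V$ and let $S$ be a family of at most $b^{Al}$ boxes of level $k$. For each $I\in S$ one can discard at most $b^h$ of the pairs $(I,a)$, $a\in\cA$, so that the remaining pairs satisfy the following.
\begin{itemize}
\item[(i)] Each point equals $x_{I,a+w}$ for at most $g^d$ remaining pairs.
\item[(ii)] Each box $J$ of level $k$ contains at most $b^h$ points $x_{I,a+w}$ of remaining pairs with $I$ distant from $J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma=\{x_{I,a+w}:I\in S,\ a\in\cA\}$. Let $S^*\supset S$ be the family of all boxes of level $k$ containing at least two points of $\Gamma$. A nonzero polynomial of degree less than $k+g$ is divisible by $\pi_j$ for at most $g^d$ shapes $j$ of level $k$. Hence $\#S^*\le g^db^{2(A+1)l}$.

Call two boxes $a$-\emph{adjacent} if they are distant and contain the same point of $B_{a+w}$. Put $P_I'=P_I+E_iw$. For $a$-adjacent boxes $I,J$ of shapes $i,j$, formula \eqref{point} gives $P_J'-P_I'=(E_i-E_j)a$.

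We claim that every nonempty subfamily of $S^*$ has a member with neighbours in the subfamily for fewer than $b^h$ labels. Otherwise fix one such neighbour for every box and every available label. Starting from a fixed box, at least $(b^h-T)^T$ sequences of $T$ distinct labels then define a path. By Lemma~\ref{labels}(i), two paths with the same endpoint use the same set of labels. So there are at least $(b^h-T)^T/T!\gtrsim b^{(2A+4)l}$ endpoints. For large $l_0$ this exceeds $\#S^*$, and the claim follows.

Removing such members one by one, we order $S^*$ so that every box has later neighbours for fewer than $b^h$ labels. Discard $(I,a)$ if $I$ is $a$-adjacent to a later box. Two remaining pairs with the same point have boxes that are different and not distant, which gives (i). In (ii) we may assume $J\in S^*$. If $(I,a)$ is a pair in question, then $I$ is $a$-adjacent to $J$, so $I$ is later than $J$. This happens for fewer than $b^h$ labels $a$, and each label gives one point of $J$.
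\end{proof}

\begin{lem}\label{marks}
Let $\Gamma$ be a set of at least two polynomials of degree less than $k+g$, and let $0\le l'\le N$. In every box $J$ of depth $l'$ one can mark all but at most $d$ points of $\Gamma\cap J$, so that each point is marked in at most $((g+l')\log_2\#\Gamma)^d$ of these boxes.
\end{lem}

\begin{proof}
For $x\in\Gamma$ let $n_s(x,\nu)$ be the number of points of $\Gamma$ congruent to $x$ modulo $(t-\beta_s)^\nu$. Call $\nu$ \emph{light} for $(x,s)$ if $n_s(x,\nu+1)\le n_s(x,\nu)/2$. There are at most $\log_2\#\Gamma$ such $\nu$. Mark $x$ in its box of shape $j$ if, for every $s$, some $\nu\in[j_s,j_s+g+l')$ is light for $(x,s)$. This gives the stated bound for each point.

Let $x\ne x'$ lie in the same box of shape $j$. The order $\nu$ of $x-x'$ at $\beta_s$ lies in $[j_s,j_s+g+l')$, since $\deg(x-x')-|j|<g+l'$. This $\nu$ is light for $(x,s)$ or for $(x',s)$. So for each $s$ the condition fails for at most one point of the box.
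\end{proof}

\subsection{Local grids and definition of the nodes}

\begin{lem}\label{grids}
For every shape $i$ of level $k$ there is a set $\cW_i\subset V$ with $b^{dh}$ elements, depending only on $i$ modulo $g(b-1)$, such that the following holds. Let $I$ have shape $i$ and let $a\in V$. Consider the tensor grid in $I$ through $x_{I,a}$ with mesh sizes $b^{-i_s-h}$. Its points can be listed as $z_w$, $w\in\cW_i$, so that $z_w$ and $x_{I,a+w}$ lie in a common box of shape $i+\lfloor g/d\rfloor\mathbf 1$.
\end{lem}

\begin{proof}
For polynomials $v_1,\dots,v_d$ of degree less than $h$, let $v\in V$ be the solution of degree less than $d\lfloor g/d\rfloor$ of
$$
v\prod_{s'\ne s}(t-\beta_{s'})^{i_{s'}}\equiv v_s\pmod{(t-\beta_s)^{\lfloor g/d\rfloor}},\qquad s=1,\dots,d.
$$
Let $\cW_i$ consist of the elements $w=M_i^{-1}v$. Periodicity follows from $(t-\beta_{s'})^{g(b-1)}\equiv1$ modulo $(t-\beta_s)^g$. We have $x_{I,a+w}=x_{I,a}+\pi_iv$. In coordinate $s$, this adds the coefficients of $v_s$ at $\beta_s$ to the $h$ digits following the first $i_s$ digits. The others among the first $i_s+\lfloor g/d\rfloor$ digits are unchanged.
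\end{proof}

We define $X_N$ as the union of all blocks $B_{a+w}$ with $a\in\cA$ and $w\in\bigcup_i\cW_i$, taken over all depths $l_0\le l\le N$. Depth $l$ contributes at most $b^kD(gb)^db^{dh}\lesssim l^db^{N-\varepsilon l}$ points. Hence
\begin{equation}\label{count}
\#X_N\lesssim b^N .
\end{equation}

\section{Sampling numbers without a logarithm}

\begin{thm}\label{upper}
Let $d\ge2$, $0<p<\infty$, $\max\{p,1\}<q\le\infty$, $r>1/p$ and
\begin{equation}\label{cond}
(p-1)_+\,(r-1/p)<1/\theta-1 .
\end{equation}
Then
$$
\varrho_n(\SB)_q\asymp n^{-(r-1/p+1/q)} .
$$
The order is attained by returning any function of the unit ball that fits the data on $X_N$, where $b^N\asymp n$.
\end{thm}

\begin{rem}
No reconstruction from a Smolyak grid attains this order. Such a grid with $n$ nodes misses an open box of volume $\asymp n^{-1}(\log n)^{d-1}$, so on these nodes the right side of \eqref{classical} cannot be improved.
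\end{rem}

We prepare the proof and assume $p\ge1$ for the moment. Let $\Pi_\nu$ be the orthogonal projection of $L_2[0,1)$ onto the piecewise polynomials of degree less than $m$ on the $b$-adic intervals of length $b^{-\nu}$. Put $\Delta_0=\Pi_1$ and $\Delta_\nu=\Pi_{\nu+1}-\Pi_\nu$ for $\nu\ge1$. Let $f_j=(\Delta_{j_1}\otimes\dots\otimes\Delta_{j_d})f$. For a box $J$ of shape $j$ and a family $S$ of boxes we set
$$
c_J=b^{\sigma N}\sup_J|f_j|,\qquad \|c\|_S=\Big(\sum_{J\in S}c_J^p\Big)^{1/p},\qquad u_j=b^{\sigma(|j|-N)}\|c\|_{S_j},
$$
where $S_j$ is the family of all boxes of shape $j$. Finally, let
$$
\Lambda(f)=\max_{\nu\le N}\Big(\sum_{|j|=\nu}u_j^\theta\Big)^{1/\theta}+\sum_{|j|>N}b^{\sigma(N-|j|)}u_j .
$$
Condition \eqref{cond} forces $\theta<1$, so Lemma~\ref{analysis} gives $\Lambda(f)\lesssim\|f\|_{\SB}$. If $f\in C(K)$ and $\Lambda(f)<\infty$, then $f=\sum_jf_j$ absolutely and uniformly on $[0,1)^d$.

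Let $I$ be a box of shape $i$ and depth $l\ge l_0$. A shape $j$ of any level is \emph{near} $I$ if $j_s\le i_s+g/(2d)$ for all $s$, and \emph{far} from $I$ otherwise. It is \emph{fine} if $j\ge i$ and $|j|\ge k+h-m$. Let $F_I(x)$ be the sum of $c_J$ over the boxes $J\ni x$ whose shape is far or fine.

\begin{lem}\label{local}
Let $f\in C(K)$ vanish on $X_N$ and let $\Lambda(f)<\infty$. Then for every $a\in\cA$
$$
c_I\lesssim b^{-dh}\sum_{w\in\cW_i}F_I(x_{I,a+w})+b^{-g/(2d)}\sum_{j\ \mathrm{near}}\ \max_{J\in S_j}c_J .
$$
\end{lem}

\begin{proof}
Fix $y\in I$ and take the grid of Lemma~\ref{grids}. In direction $s$, every $b$-adic subinterval of length $b^{-(i_s+h-m)}$ contains $b^m\ge m$ equidistant grid points. Interpolate on each subinterval at the first $m$ of them, apply $\Delta_{i_s}$, and evaluate at $y_s$. This is a rule with weights $O(b^{-h})$ that gives $(\Delta_{i_s}F)(y_s)$ for all $F$ in the range of $\Pi_{i_s+h-m}$.

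The tensor product of these rules is $\lambda(F)=\sum_w\lambda_wF(z_w)$ with $|\lambda_w|\lesssim b^{-dh}$. We have $\lambda(f_i)=f_i(y)$. Moreover $\lambda(f_j)=0$ if for some $s$ we have $j_s\ne i_s$ and $j_s<i_s+h-m$. This covers every $j\ne i$ that is not fine.

Now expand $0=\sum_w\lambda_wf(x_{I,a+w})$ over $j$. The far and the fine shapes give the first term of the bound. For the other shapes replace $x_{I,a+w}$ by $z_w$. Both points lie in one polynomial piece of $f_j$, so by Markov's inequality the error is $O(b^{-g/(2d)}\|f_j\|_\infty)$. What remains is $f_i(y)$.
\end{proof}

The next proposition is a null space property. It says that the coefficients of a function vanishing on $X_N$ cannot concentrate on few boxes.

\begin{prop}\label{nsp}
Let $1\le p<\infty$ and assume \eqref{cond}. For every sufficiently small $\eta>0$, the parameters of $X_N$ can be chosen so that the following holds. Let $f\in C(K)$ vanish on $X_N$, let $0\le l\le N$, and let $S$ be a family of boxes of depth $l$. Then
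$$
\|c\|_S\lesssim b^{-(1/p-2\eta)l}(\#S)^\eta\Lambda(f),\qquad
\sup_x\sum_{J\ni x,\ \mathrm{depth}\,J=l}c_J\lesssim b^{-\eta l}\Lambda(f).
$$
\end{prop}

\begin{proof}
By \eqref{cond} there is $\mu>0$ with $\sigma<\mu(1/\theta-1)$ and $\mu(p-1)<1$. Put
$$
\gamma=\min\Big\{\mu\Big(\frac1\theta-1\Big)-\sigma,\ \frac{1-\mu(p-1)}{2p}\Big\}
$$
and let $\eta\le\gamma/(2+\mu)$. In particular $\eta\le1/(4p)$. We take
$$
A=\frac r\eta,\qquad \kappa=\min\Big\{\eta,\frac1{4p(A+2)}\Big\},\qquad\varepsilon=\frac{\kappa}{2d+4}.
$$
We may assume $\Lambda(f)=1$. Let $Z$ be the least number such that
\begin{equation}\label{defZ}
b^{l/p}\|c\|_S\le Z\,b^{\kappa l}(b^l\#S)^\eta
\end{equation}
for all $0\le l\le N$ and all families $S$ of depth $l$. It is finite, since there are finitely many families. We will show $Z\le b^{rl_0}$. The constants in Steps 1--3 do not depend on $l_0$.

\emph{Step 1. Boxes meeting a finite set.} For a finite set $\Gamma\ne\emptyset$ let $S_j(\Gamma)$ be the family of boxes of shape $j$ that meet it. We claim that
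\begin{equation}\label{meet}
\sum_{|j|=N-l'}\|c\|_{S_j(\Gamma)}\lesssim b^{-\gamma l'}(Z+1)(\#\Gamma)^\eta,\qquad 0\le l'\le N.
\end{equation}
Take the $\lceil b^{\mu l'}\rceil$ shapes with the largest $u_j$, or all shapes if there are fewer. They give $O(b^{\mu l'}\#\Gamma)$ boxes. By H\"older's inequality and \eqref{defZ} their contribution is
$$
\lesssim b^{(\mu(1-1/p)-1/p+\kappa+\eta+\mu\eta)l'}Z(\#\Gamma)^\eta\le b^{-\gamma l'}Z(\#\Gamma)^\eta .
$$
By Stechkin's inequality the other shapes contribute at most $b^{\sigma l'}b^{-\mu(1/\theta-1)l'}\le b^{-\gamma l'}$. This proves \eqref{meet}.

\emph{Step 2. Passage to the nodes.} Since $\Lambda(f)=1$, we always have $b^{l/p}\|c\|_S\le b^{rl}$. Thus \eqref{defZ} holds with the constant $b^{rl_0}$ if $l<l_0$ or $\#S>b^{Al}$. So let $l\ge l_0$ and $1\le\#S\le b^{Al}$, and put
$$
Y=(Z+1)(b^l\#S)^\eta .
$$
At the cost of a factor $O(l^d)$ we may assume that all shapes in $S$ are congruent modulo $g(b-1)$. They then share one set $\cW=\cW_i$.

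Consider the last term in Lemma~\ref{local}. By \eqref{defZ}, a box of depth $l'\ge0$ has $c_J\le Zb^{-l'/(2p)}$, and there are at most $(g+l'+1)^d$ near shapes of this depth. The negative depths contribute at most $1$ to the sum. So the term is $O(b^{-g/(2d)}g^d(Z+1))$. It remains $O(l^dY)$ after multiplication by $(b^l\#S)^{1/p}\le b^{(A+1)l}$.

Apply Lemma~\ref{prune} for each $w\in\cW$. For every $I\in S$, at least $D-b^{(d+1)h}\ge D/2$ labels are never discarded. We raise Lemma~\ref{local} to the power $p$, use Jensen's inequality for the average over $w$, and sum over $I$ and these labels. This gives
\begin{equation}\label{passage}
b^{l/p}\|c\|_S\lesssim (b^l/D)^{1/p}\max_{w\in\cW}\,[F]_w+l^dY,
\end{equation}
where $[F]_w$ is the $\ell_p$-norm of $F_I(x_{I,a+w})$ over the pairs $(I,a)$ that remain for $w$. Note that $b^l/D=b^{(d+1)h}$.

\emph{Step 3. Estimate of $[F]_w$.} Fix $w$ and let $\Gamma=\{x_{I,a+w}:I\in S,\ a\in\cA\}$. Then $\#\Gamma\le b^l\#S\le b^{(A+1)l}$. Mark its points according to Lemma~\ref{marks}. We have $F_I(x)\le F^0+F^1+F^2+F^3$, where the four terms are the sums of $c_J$ over the following boxes $J\ni x$:
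\begin{itemize}
\item[$F^0$:] boxes of negative depth;
\item[$F^1$:] boxes of nonnegative depth in which $x$ is not marked;
\item[$F^2$:] far boxes of nonnegative depth in which $x$ is marked;
\item[$F^3$:] fine boxes of nonnegative depth.
\end{itemize}
A box of negative depth contains at most $g$ points of $\Gamma$, by Lemma~\ref{labels}(ii). Any other box contains at most $d$ unmarked points. With the triangle inequality over the shapes, Lemma~\ref{prune}(i) and \eqref{meet}, we obtain
\begin{equation}\label{F01}
[F^0]_w+[F^1]_w\lesssim l^CY .
\end{equation}

For $F^2$ fix a depth $l'\ge0$. Each point is marked in at most $Q\lesssim l^{2d}(1+l')^d$ boxes of this depth. Let $\nu_J$ be the number of points marked in $J$ that come from a remaining pair $(I,a)$ with $J$ far from $I$. Then $\sum_J\nu_J\le Q\#\Gamma$.

If $l'\le l$, enlarge $J$ to a box of level $k$. If $l'>l$, split it into $b^{l'-l}$ boxes of level $k$. Since $g/(2d)-l\ge g/(4d)$, the new boxes are distant from every $I$ from which $J$ is far. So Lemma~\ref{prune}(ii) gives
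$$
\nu_J\le\bar\nu:=\min\{b^{h+(l'-l)_+},\,b^{(A+1)l}\}\le b^{h+l'-l'/(A+2)}.
$$
For the last inequality, use the first entry of the minimum if $l'\le(A+2)l$ and the second otherwise. At most $Q\#\Gamma/\nu$ boxes have $\nu_J\ge\nu$. Applying \eqref{defZ} to these families, we get
\begin{align*}
\sum_J\nu_Jc_J^p&\le Z^pb^{(p\kappa+p\eta-1)l'}\sum_{1\le\nu\le\bar\nu}(Q\#\Gamma/\nu)^{p\eta}\\
&\lesssim QY^pb^{p\kappa l'}(\bar\nu b^{-l'})^{1-p\eta}\le QY^pb^{h-p\kappa l'} .
\end{align*}
By H\"older's inequality and Lemma~\ref{prune}(i), depth $l'$ contributes at most $(g^dQ^{p-1}\sum_J\nu_Jc_J^p)^{1/p}$ to $[F^2]_w$. Summation over $l'$ yields
\begin{equation}\label{F2}
[F^2]_w\lesssim l^Cb^hY .
\end{equation}

For $F^3$ fix the difference $e=j-i\in\N_0^d$ of the shapes. There are at most $(l+1)^d$ choices, and the depth $l'=l-|e|$ lies in $[0,l-h+m]$. The subboxes in question form a family $S'$ with $b^{l'}\#S'=b^l\#S$, and each comes from exactly one $I\in S$. Hence $\|c\|_{S'}\le b^{(\kappa-1/p)l'}Y$. By Lemma~\ref{labels}(ii), each subbox contains at most $g\max\{1,Db^{l'-l}\}$ points of $\Gamma$. Therefore
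\begin{equation}\label{F3}
(b^l/D)^{1/p}[F^3]_w\lesssim l^C\big(b^{(d+1)h}+b^{\kappa(l-h)}\big)Y .
\end{equation}

\emph{Step 4. Absorption.} Combining \eqref{passage}--\eqref{F3} we find
$$
b^{l/p}\|c\|_S\le Cl^C\big(b^{(d+2)h}+b^{\kappa(l-h)}\big)Y\le\tfrac12\,b^{\kappa l}Y
$$
if $l_0$ is large, because $h\ge\varepsilon l$ and $(d+2)\varepsilon=\kappa/2$. Thus $Z\le\max\{b^{rl_0},(Z+1)/2\}$, and so $Z\le b^{rl_0}$. The first assertion now follows from \eqref{defZ}. The second follows from \eqref{meet} with $\Gamma=\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Any $n$ nodes miss one of the slabs $\nu/(n+1)<x_1<(\nu+1)/(n+1)$, $0\le\nu\le n$. Apply this to the nodes that a method uses for the zero function. If $f$ is a bump function in the empty slab, the method cannot distinguish $f$ from $-f$. With \eqref{atoms} this gives the lower bound.

For the upper bound we may assume $p\ge1$, by \eqref{emb}. The difference of two functions of the unit ball has bounded quasi-norm. In view of \eqref{count}, it therefore suffices to prove
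\begin{equation}\label{goal}
\|f\|_q\lesssim b^{-\rho N}\Lambda(f)\qquad\text{if }f\text{ vanishes on }X_N .
\end{equation}
Since $\|f_j\|_q\le b^{-\rho|j|}u_j$, the terms with $|j|>N$ satisfy this bound. Let $f^{(l)}=\sum_{|j|=N-l}f_j$. For $q=\infty$, Proposition~\ref{nsp} gives $\|f^{(l)}\|_\infty\lesssim b^{-\sigma N-\eta l}\Lambda(f)$, and \eqref{goal} follows.

For $q<\infty$ take $2\eta<1/p-1/q$ and choose $v$ with $1/q<1/v<1/p-\eta$. By Proposition~\ref{nsp}, the $\nu$-th largest coefficient of depth $l$ is $O(\nu^{\eta-1/p}b^{-(1/p-2\eta)l}\Lambda(f))$. The sequence $(\nu^{\eta-1/p})$ lies in $\ell_v$, so Lemma~\ref{layer} gives
\begin{equation}\label{layerbound}
\|f^{(l)}\|_q\lesssim b^{-\rho N}b^{-(1/p-1/q-2\eta)l}\Lambda(f).
\end{equation}
Summing over $l\ge0$ proves \eqref{goal}.
\end{proof}

\section{Sharpness of the threshold}

\begin{thm}\label{lower}
Let $d\ge2$, $0<p\le2$, $1\le q\le\infty$, $0<\theta\le\infty$, $r>1/p$ and
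$$
(p-1)_+\,(r-1/p)>1/\theta-1 .
$$
Then $n^{\rho}\varrho_n(\SB)_q\to\infty$ as $n\to\infty$.
\end{thm}

The auxiliary notation of Sections 2 and 3 is not used here. There are two cases. In Case I we have $\theta>1$. In Case II we have $\theta\le1<p$ and
$$
\tau:=\frac{1/\theta-1}{p-1}<\sigma .
$$
By \eqref{emb} we may assume $p<2$ in Case II. We may also assume $d=2$. Indeed, we can project the nodes to the first two coordinates and multiply a bivariate function by a fixed bump in the other variables.

Let $X\subset\R^2$ be a set of at most $2^N$ nodes, namely those used for the zero function. Put $\|f\|_*=2^{-\sigma N}\|f\|_{\SB}$. It suffices to find, for every $\omega>0$ and all large $N$, a function $f$ with
\begin{equation}\label{fool}
f|_X=0,\qquad\|f\|_*\lesssim\omega,\qquad\|f\|_q\gtrsim2^{-N/q}.
\end{equation}
We start from a bump and cancel its values at the nodes by averages of bumps of many shapes. These create values at further nodes, which are cancelled in turn.

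\subsection{Clusters of nodes}
Fix a large integer $l$, and put $D=2^l$ and $k=N-l$. The \emph{coordinates at} $j$ are $\xi=(2^jx_1,2^{k-j}x_2)$, with the maximum norm. A \emph{rectangle of shape} $j$ is a dyadic rectangle in $K$ with sides $2^{-j}$ and $2^{j-k}$.

For an interval $W=[\alpha,\beta]$ let
$$
d_W(x,y)=\max\{2^\beta|x_1-y_1|,\,2^{k-\alpha}|x_2-y_2|\}.
$$
Let $\mathcal P(W)\le D2^k$ be the largest number of nodes with mutual $d_W$-distances greater than $1$.

Take integers $h_0<h_1<\dots<h_{1200D}$ that do not depend on $N$. All intervals below have integer midpoints. Start with the interval of radius $h_{1200D}$ around $\lfloor k/2\rfloor$. From an interval of radius $h_{i+1}$, pass to a subinterval of radius $h_i$ whenever this lowers $\mathcal P$ by more than $2^k/1200$. This can be done fewer than $1200D$ times. We thus obtain $h=h_i$, $L=h_{i+1}$ and $W=[j_0-L,j_0+L]$ such that
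\begin{equation}\label{gap}
\mathcal P(W')\ge\mathcal P(W)-2^k/1200\qquad\text{for all }W'=[j-h,j+h]\subset W .
\end{equation}
By letting the sequence $(h_i)$ grow fast, \emph{we may assume that $h$ is as large as we wish in terms of $D$, and $L$ as large as we wish in terms of $D$ and $h$.}

Fix a set of nodes attaining $\mathcal P(W)$ and call its elements \emph{centres}. Assign each node to a centre at $d_W$-distance at most $1$. This partitions $X$ into \emph{clusters}. For $|j-j_0|\le L/2$, the clusters have radius at most $2^{-L/2}$ in the coordinates at $j$. A centre is \emph{isolated at} $j$ if, in these coordinates, all other centres are at distance greater than $2^{-h-2}$ from it.

For each such $j$, all but at most $2^k/600$ centres are isolated. To see this, take a set attaining $\mathcal P(W')$. The centres of its nodes have mutual $d_{W'}$-distances greater than $1/2$. By \eqref{gap} there are at most $2^k/1200$ other centres. Each of these is within $d_{W'}$-distance $1/4$ of at most one of the former.

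Put $H=2mh$ and $\cJ=\{j\in\mathbb Z:|j-j_0|\le L/4\}$. A rectangle $J$ of shape $j\in\cJ$ is \emph{good} if its concentric dilate $5J$ lies in $K$ and contains at most $100D$ centres, all isolated at $j-H$, $j$ and $j+H$. For a fixed shape, a point lies in at most $25$ dilates. So for large $N$ the three requirements exclude at most $2^k/8$, $2^k/4$ and $2^k/8$ rectangles of that shape. At least $2^k/2$ are good.

Let $J$ be good of shape $j$ and let $x\in5J$ be a centre. Let $y\ne x$ be a centre within distance $8$ of $x$ in the coordinates at $j$. Isolation at $j+H$ gives
\begin{equation}\label{sep}
2^{-j-H-h-2}<|x_1-y_1|\le2^{3-j}.
\end{equation}

\subsection{Building blocks}
Let $J$ be good. We use the coordinates at its shape, with origin at its midpoint, and take derivatives in these coordinates. One of $101D$ equal subintervals of $[1,2)$ contains the norm of no centre. Let $\chi_J$ be a smooth tensor product cutoff that falls from $1$ to $0$ in the middle third of this subinterval, with $|\partial^\alpha\chi_J|\lesssim D^{|\alpha|}$. A centre $y$ \emph{belongs to} $J$ if $\chi_J(y)=1$. All other clusters are outside the support of $\chi_J$.

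Fix a smooth function $0\le\Theta\le1$ with $\Theta=0$ for $|\xi|\le3/4$ and $\Theta=1$ for $|\xi|\ge1$. With $M$ from \eqref{atoms}, put
$$
G_J=D^{-2M\Theta}\chi_J .
$$
Its derivatives of order at most $M$ in each variable are $O(l^C)$. At a centre $y$ belonging to $J$ they are $O(l^CG_J(y))$.

A \emph{site} is a pair $s=(y,\iota)$ of a centre and an integer $0\le\iota\le2Ml$. We write $s\sim J$ if $y$ belongs to $J$ and $2^{-\iota-1}<G_J(y)\le2^{-\iota}$. For a family $\cG$ of good rectangles let
$$
\phi_s=\#\{J\in\cG:s\sim J\}/\#\cJ\le25,
$$
and call $s$ \emph{active} if $\phi_s>0$.

\begin{lem}\label{family}
For $1<v<2$ there is a nonempty family $\cG$ of good rectangles such that $\sum_{s\sim J}\phi_s^{1-v}\lesssim lD$ for all $J\in\cG$.
\end{lem}

\begin{proof}
Choose $\cG$ to maximize $ClD\,\#\cG/\#\cJ-\sum_s\phi_s^{2-v}$. There are $O(lD2^k)$ sites. For large $C$, the family of all good rectangles gives a positive value, so $\cG\ne\emptyset$. Removing one $J$ from $\cG$ does not increase the value. By concavity this gives $(2-v)\sum_{s\sim J}\phi_s^{1-v}\le ClD$.
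\end{proof}

We fix $\cG$, with $v=3/2$ in Case I and $v=p$ in Case II. Active sites have $\phi_s\gtrsim(lD)^{-1/(v-1)}$. In particular, their centres are isolated at a proportion at least $c(D)>0$ of the shapes in $\cJ$.

The nodes of a cluster can detect derivatives, which we handle as follows. Put $\zeta_y(x)=2^k(x_1-y_1)(x_2-y_2)$. In the coordinates at any $j$, with origin $y$, this is $\xi_1\xi_2$. The \emph{jet} of $F$ at $y$ is the polynomial
$$
T_yF(\zeta)=\sum_{\alpha<m}(\alpha!)^{-2}\,\partial_{\xi_1}^\alpha\partial_{\xi_2}^\alpha F(y)\,\zeta^\alpha .
$$
It does not depend on $j$. We write $|R|$ for the largest modulus of a coefficient of a polynomial $R$.

Fix a smooth function $\varphi$ with $\varphi=1$ for $|\xi|\le1/16$ and $\varphi=0$ for $|\xi|\ge1/8$. If $y$ is isolated at $j$, let $\varphi_{y,j}=\varphi(2^h\xi)$ in the coordinates at $j$ with origin $y$. It equals $1$ on the cluster of $y$ and $0$ at all other nodes. We call $R(\zeta_y)\varphi_{y,j}$ a \emph{private correction}. It is $O(|R|)$ times an atom of level $k+2h$ in the sense of \eqref{atoms}.

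\begin{lem}\label{flat}
Let $J$ be good. Let $F$ be smooth and supported in the support of $\chi_J$, with derivatives of order at most $M+m$ in each variable bounded by $C(D)$. Then there is a function $F^\flat$ that equals $T_yF(\zeta_y)$ on the cluster of each centre $y$ belonging to $J$ and vanishes at all other nodes. For functions $F_J$ of this kind on distinct rectangles,
$$
\Big\|\sum_Jc_J(F_J-F_J^\flat)\Big\|_*\le C(D)\,2^{-2h(m-\sigma)}\|c\|_{\ell_\theta(\ell_p)},
$$
where the inner norm is taken over the rectangles of one shape.
\end{lem}

\begin{proof}
Let $J$ have shape $j$ and take the origin at a centre $y$ belonging to $J$. Taylor's formula in each variable gives
$$
F=\sum_{0\le\alpha,\beta\le m}\xi_1^\alpha\xi_2^\beta F_{\alpha\beta}.
$$
Here $F_{\alpha\beta}$ depends on $\xi_1$ only if $\alpha=m$, and on $\xi_2$ only if $\beta=m$. The terms with $\alpha=\beta<m$ add up to $T_yF(\zeta_y)$. Multiply the other terms by $\varphi_{y,j+H}$ if $\alpha>\beta$, by $\varphi_{y,j-H}$ if $\alpha<\beta$, and by $\varphi_{y,j}$ if $\alpha=\beta=m$. Subtract these products from $F$, for all $y$ belonging to $J$. The result $F^\flat$ has the stated values.

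On the support of $\varphi_{y,j+H}$ we have $|\xi_1|\le2^{-H-h}$ and $|\xi_2|\le2^{H-h}$. For $\alpha>\beta$ the factor $F_{\alpha\beta}$ does not depend on $\xi_2$. So the product is at most $C(D)2^{-H}=C(D)2^{-2mh}$ times an atom of level $k+2h$. The same bound holds for the other products. Each dyadic rectangle carries at most $C(D)$ of these atoms, and \eqref{atoms} gives the estimate.
\end{proof}

\subsection{Cancelling the values at the nodes}
A \emph{residual} is a family $R=(R_s)$ of polynomials of degree less than $m$, indexed by the active sites. A function \emph{has residual} $R$ if it equals $\sum_\iota R_{(y,\iota)}(\zeta_y)$ on the cluster of every centre $y$. In Case II we put
$$
\|R\|^p=\sum_{s=(y,\iota)}(2^\iota|R_s|)^p\,\phi_s^{1-p}.
$$

\begin{lem}\label{cancel}
In Case II, let $R$ be a residual supported on at most $100D$ sites. If $l$ is large, there is a function $U$ with residual $R$ and $\|U\|_*\lesssim l^CD^{\tau-\sigma}\|R\|$.
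\end{lem}

\begin{proof}
We first describe one step, which halves the norm of a residual. For $s=(x,\iota)\sim J$ put
$$
F_{s,J}=P(\zeta_x)G_J,\qquad P=R_s/T_xG_J\ \bmod\ \zeta^m .
$$
Then $T_xF_{s,J}=R_s$, and $F_{s,J}$ is $O(l^C2^\iota|R_s|)$ times an atom on $J$. For every other site $(y,\iota')\sim J$ we have $2^{\iota'}|T_yF_{s,J}|\lesssim l^C2^\iota|R_s|$.

Let $E=\lceil l^{C_1}D^{1/(p-1)}\rceil$ with a large constant $C_1$. Draw $j_1,\dots,j_E$ independently and uniformly from $\cJ$, and put
$$
U'=\sum_s\frac1{E\phi_s}\sum_{\nu=1}^E\ \sum_{\substack{J\in\cG,\ s\sim J\\ J\text{ of shape }j_\nu}}F_{s,J}^\flat .
$$
The expected number of terms for $s$ is $E\phi_s$, and its variance is at most $25E\phi_s$. Subtracting the residual of $U'$ from $R$ leaves $R'+R''$. Here $R'_s$ is what remains of $R_s$ after its own terms are subtracted. The part $R''$ collects the contributions of each term to the other sites $s'\sim J$.

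Let $\Omega$ be the following event. The $j_\nu$ differ by more than $H+h+6$ from each other, and from every finite number $-\log_2|x_1-x_1'|$ with $x,x'$ centres in the support of $R$. Its probability is at least $3/4$ if $L$ is large in terms of $D$, $h$ and the size of this support.

On $\Omega$, take two terms with centres $x,x'$ and rectangles $J,J'$ of shapes $j\le j'$. Suppose that a centre $y$ belongs to both rectangles. If $j=j'$, then \eqref{sep} for the pair $x,x'$ forces $x=x'$. If $j<j'$ and $y\notin\{x,x'\}$, then \eqref{sep} for $x,y$ and for $x',y$ gives $2^{-j-H-h-3}\le|x_1-x_1'|\le2^{4-j}$, which is excluded. So on $\Omega$ the terms have distinct rectangles, and each site receives at most $25$ contributions to $R''$.

The variance bound and Lemma~\ref{family} now give
$$
\mathbb E\|R'\|^p\le\max_s\Big(\frac{25}{E\phi_s}\Big)^{p/2}\|R\|^p,\qquad
\mathbb E\big(\mathbf 1_\Omega\|R''\|^p\big)\lesssim l^CDE^{1-p}\|R\|^p .
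$$
For large $C_1$, both factors in front of $\|R\|^p$ tend to $0$ as $l\to\infty$. The expected sum of the $p$-th powers of the atomic coefficients of the terms $F_{s,J}/(E\phi_s)$ is $O(l^CE^{1-p}\|R\|^p)$. Only $E$ shapes occur. By Markov's inequality, H\"older's inequality, \eqref{atoms} and Lemma~\ref{flat}, some outcome in $\Omega$ satisfies
$$
\|R'+R''\|\le\tfrac12\|R\|,\qquad
\|U'\|_*\lesssim l^CD^{-\sigma}E^{1/\theta-1}\|R\|\lesssim l^CD^{\tau-\sigma}\|R\| .
$$

Repeat this step $T$ times. The supports of the residuals have at most $C(D,T)$ sites, so this is possible if $L$ is large in terms of $D,h,T$. Since $\|\cdot\|_*^\theta$ is subadditive, the sum of the functions $U'$ obeys the bound of the lemma uniformly in $T$.

A residual $\tilde R$ with $\|\tilde R\|\le2^{-T}\|R\|$ is left. By averaging over $\cJ$, there is a shape at which the sites with isolated centres carry a proportion at least $c(D)$ of $\|\tilde R\|^p$. Realize this part of $\tilde R$ exactly by private corrections of that shape, and repeat with the rest. The norms decrease geometrically, so the total cost is at most $C(D,h)\|\tilde R\|$. A large $T=T(D,h)$ completes the proof.
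\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $J\in\cG$. In both cases we choose a dyadic rectangle $I\subset J$ of area $2^{l_1-N}$, $l_1\ge0$. We also choose a function $F\ge0$ supported in $I$, with mean $\gtrsim1$ on $I$ and $\|F\|_*\le\omega$. We then find $f$ vanishing on $X$ such that $2^{\sigma l_1}\|f-F\|_*$ is as small as we wish.

This implies \eqref{fool}. Indeed, take a smooth function supported in $(-1,2)$, equal to $1$ on $[0,1]$, with $m$ vanishing moments. Let $\Psi$ be its tensor square, rescaled to $I$. The moment conditions and the embedding $\SB\hookrightarrow S^\sigma_{\infty,\infty}B$ give
$$
|I|^{-1}\Big|\int(f-F)\Psi\Big|\lesssim2^{\sigma l_1}\|f-F\|_* .
$$
Hence $|I|^{-1}|\int f\Psi|\gtrsim1$, and H\"older's inequality gives $\|f\|_q\gtrsim|I|^{1/q}\ge2^{-N/q}$.

\emph{Case I.} Take $I=J$ and a standard bump $F$. Then $\|F\|_*\lesssim D^{-\sigma}$, which is at most $\omega$ for large $l$. For each centre $y$ belonging to $J$, average the private corrections $T_yF(\zeta_y)\varphi_{y,j}$ over all $j\in\cJ$ at which $y$ is isolated. Subtract these averages from $F^\flat$. The result $f$ vanishes on $X$, and
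$$
\|f-F\|_*\le C(D)2^{-2h(m-\sigma)}+C(D,h)L^{1/\theta-1}.
$$
Since $\theta>1$, this is as small as required.

\emph{Case II.} Fix $l_1$ first, and cut $J$ into $2^{l-l_1}$ equal strips by lines $x_1=\mathrm{const}$. By averaging, some strip $I$ contains $O(2^{l_1})$ centres and satisfies $\sum_{y\in I}\phi_{(y,0)}^{1-p}\lesssim l2^{l_1}$. Identify $I$ with the unit square, and split its first side into $C2^{l_1}$ equal intervals. For large $C$, at least half of the intervals in each outer quarter contain the first coordinate of no centre of $I$.

Let $\psi$ rise from $0$ to $1$ in equal smooth steps on these intervals of the first quarter, and fall back to $0$ in the same way in the last quarter. Then $|\psi^{(\alpha)}|\lesssim2^{l_1(\alpha-1)}$ for $\alpha\ge1$. Put $F=\psi\otimes\psi_0$ with a fixed bump $\psi_0$. Mollification at the scales $2^{-\nu}$ splits $\psi$ into pieces $\psi_{(\nu)}$, $0\le\nu\le l_1$, whose derivatives of order $\alpha\ge0$ are $O(2^{\nu(\alpha-1)})$. By \eqref{atoms},
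$$
\|F\|_*\lesssim2^{-\sigma l_1}\Big(\sum_{\nu=0}^{l_1}2^{\nu(r-1)\theta}\Big)^{1/\theta}.
$$
Since $\sigma>\max\{0,r-1\}$, we get $\|F\|_*\le\omega$ for large $l_1$, uniformly in $l$.

The jets of $F$ at the centres of $I$ are bounded constants, and its jets at the other centres vanish. So $F^\flat$ has a residual with $\|R\|^p\lesssim l2^{l_1}$. Take $U$ from Lemma~\ref{cancel} and put $f=F^\flat-U$. Then $f$ vanishes on $X$, and
$$
\|f-F\|_*\lesssim C(D)2^{-2h(m-\sigma)}+2^{l_1/p}\,l^CD^{\tau-\sigma}.
$$
Since $\tau<\sigma$, this is as small as required when $l$ and then $h$ are large.
\end{proof}

\section{Discussion and special cases}
Estimate \eqref{goal} also gives information when \eqref{cond} fails. Let $p\ge1$, and let $\theta_0<\theta$ satisfy \eqref{cond}. Define $\Lambda$ and $X_N$ with $\theta_0$. H\"older's inequality in each layer and Lemma~\ref{analysis} give
\begin{equation}\label{holder}
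\Lambda(f)\lesssim N^{(d-1)(1/\theta_0-1/\theta)}\|f\|_{\SB}.
\end{equation}

\begin{cor}\label{border}
Let $\max\{p,1\}<q\le\infty$, $r>1/p$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] If $(p-1)_+\sigma=1/\theta-1$, then $n^{-\rho}\lesssim\varrho_n(\SB)_q\lesssim n^{-\rho}(\log n)^\varepsilon$.
\item[(ii)] If $p\le1\le\theta\le\infty$, then
$$
n^{-\sigma}(\log n)^{(d-1)(1-1/\theta)}\lesssim\varrho_n(\SB)_\infty\lesssim n^{-\sigma}(\log n)^{(d-1)(1-1/\theta)+\varepsilon}.
$$
\end{itemize}
\end{cor}

\begin{proof}
For the upper bounds, reduce to $p\ge1$ by \eqref{emb} and let $1/\theta_0$ approach $1+(p-1)\sigma$ in \eqref{holder}. The lower bound in (i) is the bump bound.

For the lower bound in (ii), take the least $k$ with $2^k\ge2^{d+1}n$. For each $j$ with $|j|=k$, the box $z+\prod_s[-2^{-j_s},2^{-j_s}]$ is free of nodes for a set of $z\in K$ of measure at least $1/2$. So for some $z$ it is free for half of these $j$. The sum of the corresponding bumps has a value $\gtrsim k^{d-1}$ at $z$. By \eqref{atoms}, its quasi-norm is $O(2^{\sigma k}k^{(d-1)/\theta})$.
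\end{proof}

Part (ii) identifies the exponent of the logarithm for the classical Nikol'skii--Besov spaces with $p=1$ in the uniform norm. We turn to the Triebel--Lizorkin scale, which contains $S^r_pW=S^r_{p,2}F$ for $p>1$.

\begin{cor}\label{Fcor}
Let $\max\{p,1\}<q\le\infty$, $0<\theta\le\infty$ and $r>1/p$.
\begin{itemize}
\item[(i)] If $p<1$, then $\varrho_n(\SF)_q\asymp n^{-\rho}$. If $p>1$, then $n^\rho\varrho_n(\SF)_q\to\infty$.
\item[(ii)] If $1\le p<2$, $q<\infty$ and $\varepsilon>0$, then $\varrho_n(\SF)_q\lesssim n^{-\rho}(\log n)^{(d-1)(p-1)\rho+\varepsilon}$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from \eqref{JF} and Theorems~\ref{upper} and \ref{lower}.

By \eqref{JF} with $p_1$ close to $p$, it suffices to prove (ii) for $S^r_{p,p}B$. On its unit ball, \eqref{holder} gives $\Lambda(f)\lesssim\Lambda_0:=N^{(d-1)(p-1)r+\eta}$. Lemma~\ref{layer} gives $\|f^{(l)}\|_q\lesssim b^{-\rho(N-l)}$ for all integers $l\le N$. For $l\ge0$ we take the minimum of this bound and \eqref{layerbound}. Summing over $l$ yields $\|f\|_q\lesssim b^{-\rho N}\Lambda_0^{\rho/(r-2\eta)}$ for $f$ vanishing on $X_N$. Now let $\eta$ be small.
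\end{proof}

\begin{rem}
For $p>1$, the rate of Theorem~\ref{upper} cannot be attained by a linear method. The error of such a method does not change when the class is replaced by its closed convex hull. By the dyadic decomposition, this hull contains a multiple of the unit ball of $S^r_{p,1}B$. Theorem~\ref{lower} applies to that space, directly for $p\le2$ and through \eqref{emb} for $p>2$.
\end{rem}

\begin{rem}
Several questions remain open. On the threshold we know the order only up to the factor $(\log n)^\varepsilon$. Above it, Theorem~\ref{lower} gives no rate, so the exact order for $S^r_pW$ with $1<p<2$ and $p<q$ is not determined. For $p>2$, the two theorems leave the range $\sigma\le1/\theta-1\le(p-1)\sigma$ undecided. Finally, we have counted function values only. We do not give a fast reconstruction algorithm, and the constants depend on $d$.
\end{rem}

\appendix
\section{Definitions and auxiliary statements}

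\subsection{Spaces of mixed smoothness}
Let $f=\sum_{\nu\in\N_0^d}\delta_\nu[f]$ be the decomposition given by the tensor product of smooth dyadic partitions of unity on the Fourier side. The spaces on $\R^d$ are defined, as in \cite{DU,Vy}, by
$$
\|f\|_{\SB}=\big\|(2^{r|\nu|}\delta_\nu[f])_\nu\big\|_{\ell_\theta(L_p)},\qquad
\|f\|_{\SF}=\big\|(2^{r|\nu|}\delta_\nu[f])_\nu\big\|_{L_p(\ell_\theta)} .
$$
Let $p_0<p<p_1\le\infty$ and $r_0-1/p_0=r-1/p=r_1-1/p_1$. Nikol'skii's inequality gives
\begin{equation}\label{emb}
\SB\hookrightarrow S^{r_1}_{p_1,\theta}B .
\end{equation}
The Jawerth--Franke embeddings of Hansen and Vyb\'iral \cite{HV} state that, for all real $r$ and $0<\theta\le\infty$,
\begin{equation}\label{JF}
S^{r_0}_{p_0,p}B\hookrightarrow\SF\hookrightarrow S^{r_1}_{p_1,p}B .
\end{equation}

\subsection{Atoms}
Let $r>(1/p-1)_+$, and let $M\ge m$ be sufficiently large. Let $J$ be a dyadic box with sides $2^{-j_s}$. An \emph{atom} of level $|j|$ on $J$ is a smooth function $a_J$, supported in a fixed dilate of $J$, with $|\partial^\alpha a_J|\le2^{\alpha\cdot j}$ for $\alpha\le M\mathbf 1$. The atomic decomposition theorem \cite[Chapt.~2]{Vy}, which needs no moment conditions in this range, gives
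\begin{equation}\label{atoms}
\Big\|\sum_Jc_Ja_J\Big\|_{\SB}\lesssim\Big(\sum_j2^{(r-1/p)|j|\theta}\Big(\sum_{J\text{ with sides }2^{-j}}|c_J|^p\Big)^{\theta/p}\Big)^{1/\theta},
\end{equation}
with the usual change for $\theta=\infty$.

\begin{lem}\label{layer}
Let $1\le v<q<\infty$. If $J$ runs through the $b$-adic boxes of level $k$, then $\|\sum_Jc_J\mathbf 1_J\|_q\lesssim b^{-k/q}\|c\|_{\ell_v}$.
\end{lem}

\begin{proof}
Majorize $\mathbf 1_J$ by a bounded multiple of a nonnegative atom on a dyadic box with comparable sides. Each dyadic box is used a bounded number of times. Apply \eqref{atoms} in $S^{1/v-1/q}_{v,q}B$. By \eqref{JF} this space embeds into $S^0_{q,2}F=L_q$.
\end{proof}

\subsection{The piecewise polynomial decomposition}

\begin{lem}\label{analysis}
Let $1\le p<\infty$, $0<\theta\le\infty$ and $1/p<r<m$. The numbers $u_j$ of Section 3 satisfy $\|(u_j)\|_{\ell_\theta}\lesssim\|f\|_{\SB}$.
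\end{lem}

\begin{proof}
Equivalence of norms on polynomials gives $u_j\asymp b^{r|j|}\|f_j\|_p$. The univariate operators $\Delta_\nu$ are uniformly bounded on $L_p$, and $\|\Delta_\nu F\|_p\lesssim b^{-\nu m}\|F^{(m)}\|_p$ for $\nu\ge1$. We apply this in each variable to $\delta_\nu[f]$ and use Bernstein's inequality. The result is
$$
u_j\lesssim\sum_{\nu\in\N_0^d}\ \prod_{s=1}^d2^{-\min\{r,m-r\}\,|\nu_s-j_s\log_2b|}\cdot2^{r|\nu|}\|\delta_\nu[f]\|_{L_p(\R^d)} .
$$
This matrix is bounded on every $\ell_\theta$.
\end{proof}

\end{document}
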